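\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Car}{\mathsf{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

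\title[$p$-NAHT fails in rank two on liftable surfaces]{Non-Abelian Hodge Theory in prime characteristic\\ fails in rank two on liftable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a curve in characteristic $p$, Higgs bundles and flat connections have the same Hitchin invariants, with or without logarithmic poles. On a variety of any dimension that lifts modulo $p^2$, Ogus and Vologodsky relate the nilpotent objects on the two sides. We show that nilpotence cannot be removed from their theorem, no matter how large $p$ is compared with the rank. For every odd prime $p$, we construct a smooth projective surface that lifts to the Witt vectors and carries a stable rank two Higgs bundle whose Hitchin invariant does not come from the $p$-curvature of any flat connection, even over the function field. There is a logarithmic example on a ruled surface. The rank and the dimension are both minimal. We also identify the obstruction: on any surface and in any rank less than $p$, all multiples of a Higgs field have Hitchin invariants coming from flat bundles if and only if its eigenforms are indefinitely closed. The examples are built from logarithmic forms on a supersingular abelian surface.
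\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$. The $p$-curvature of a flat bundle on $X$ has a characteristic polynomial. It lies in the same Hitchin base as the characteristic polynomials of Higgs fields on the Frobenius twist of $X$. A Non Abelian Hodge Theorem in characteristic $p$ ($p$-NAHT) compares the two kinds of objects over this base. The weakest thing such a theorem can say is that every Hitchin invariant of a Higgs bundle is also that of a flat bundle. In this paper we show that this is false in rank two on surfaces that lift to characteristic zero, for every odd $p$.

We first describe the background, and then state the results.

\smallskip
\emph{$p$-NAHT for curves.}
Crystalline differential operators form an Azumaya algebra on the cotangent bundle of the Frobenius twist \cite{BMR08}. When $X$ is a curve, this algebra splits on every spectral curve. As a result, the de Rham moduli stack is a twisted form of the Dolbeault moduli stack over the Hitchin base \cite{BB07,Gro16,CZ15}.

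\emph{Log-$p$-NAHT for curves.}
De Cataldo and Zhang \cite{dCZ25} proved a version with logarithmic poles. There, the twisting takes place over an open subset of an Artin--Schreier type cover of the Hitchin base, and this open subset surjects onto the base. See \cite{She26} for a parabolic version.

\emph{Higher dimension.}
If $X$ lifts to $W_2(k)$, then Higgs bundles and flat bundles that are nilpotent of level less than $p$ form equivalent categories \cite[Thm.~2.8]{OV07}; see \cite{Sch08} for the logarithmic case. There are two reasons to hope that nilpotence is unnecessary when $X$ is proper. It is unnecessary for abelian varieties \cite{Hao19}. Moreover, in the parallel $p$-adic theory, Heuer \cite{Heu25} has established a correspondence for \emph{all} Higgs bundles on a smooth proper rigid variety with a first order lifting, with no condition on the Higgs field, on stability or on Chern classes. The two theories are surveyed side by side in \cite{Bha26}.

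\emph{The role of the lifting.}
Some hypothesis on $X$ is needed, because a global $1$-form that is not closed, as on Mumford's surfaces \cite{Mum61}, obstructs the correspondence in rank one; cf.\ \cite{Zha26}. A lifting to $W_2(k)$ rules out such forms \cite{DI87}. One is thus led to ask whether a lifting suffices in rank $r$, at least when $p$ exceeds a bound depending on $r$ and $\dim X$.

\smallskip
Our main result is that there is no such bound. To state it, we record a Hitchin invariant by its roots, which are algebraic $1$-forms called the \emph{eigenforms} of the Higgs field, or of the connection (\S\ref{subs: eigenforms}).

\begin{thm}[{\bf Failure of the (Log-)$p$-NAHT on liftable surfaces}: Theorems \ref{thm: log} and \ref{thm: compact}]\label{thm: main}
Let $p>2$. There are a smooth projective surface $X$ over $k$, a simple normal crossing divisor $D\subset X$ and a rank two logarithmic Higgs bundle $(\cE,\theta)$ on $(X,D)$, with eigenforms $\pm\lambda$, such that:
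\begin{enumerate}
\item the pair $(X,D)$ lifts to $W(k)$;
\item $(\cE,\theta)$ is stable for every polarization;
\item for all but finitely many $t\in k$, the multiplicity of $t\lambda$ as an eigenform of any flat connection over $k(X)$ is divisible by $p$.
\end{enumerate}
In particular, for these $t$, the Hitchin invariant of $(\cE,t\theta)$ is not that of a flat connection on any nonempty open subset of $X$.

One can take $X$ to be a blow-up of $\bP^1\times E$, with $E$ an elliptic curve. With a different $X$, one can take $D=\emptyset$.
\end{thm}

The second result locates the obstruction, and needs no lifting. Let $\Car$ be the Cartier operator. A $1$-form $\lambda$ is \emph{indefinitely closed} if $\lambda,\Car\lambda,\Car^2\lambda,\dots$ are all closed.

\begin{thm}[{\bf The criterion}: \S\ref{subs: criterion}]\label{thm: criterion}
Let $X$ be a smooth projective surface, let $D$ be a simple normal crossing divisor, and let $(\cE,\theta)$ be a logarithmic Higgs bundle of rank $r<p$ on $(X,D)$.
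\begin{enumerate}
\item If all eigenforms of $\theta$ are indefinitely closed, then for every $t\in k$ the Hitchin invariant of $(\cE,t\theta)$ is that of a logarithmic flat bundle on $(X,D)$.
\item Otherwise, this happens for only finitely many $t$.
\end{enumerate}
\end{thm}

On a liftable pair, all global logarithmic $1$-forms are closed, hence indefinitely closed. So rank one falls under (1), and the rank in Theorem \ref{thm: main} is minimal. The dimension is minimal by the results on curves recalled above.

In \S\ref{subs: consequences} we deduce that the two moduli stacks do not become isomorphic over any cover of the Hitchin base. We also deduce that the Azumaya algebra can fail to split on a spectral cover of degree two, and that every liftable surface is dominated by a liftable surface on which the correspondence fails.

\smallskip
\emph{The construction.}
Let $E$ be supersingular, and consider the double cover $Y=E\times E\to \bP^1\times E$. Since the Picard number of $Y$ exceeds $h^{1,1}$ by two, $Y$ has a two-dimensional supply of logarithmic forms that are not indefinitely closed. By adding a form $\dlog g$, any one of them can be made into the eigenform of a Higgs field on $\bP^1\times E$. The price is that the polar divisor downstairs acquires tacnodes along the branch curve. To lift the pair, we must keep the two branches of each tacnode tangent to each other, but they need not stay tangent to the branch curve. Modulo $p^2$, the residue theorem reduces this to a \emph{single} linear condition on the form, which we can meet. A Hessian computation then gives a lifting to $W(k)$. Finally, a separable cover with ramification index divisible by $p$ removes the poles.

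\emph{What is not proved.}
We do not treat $p=2$. Our bundles do not have numerically trivial Chern classes, and Theorem \ref{thm: main} does not decide whether there is a correspondence for semistable objects with vanishing Chern classes.

The sources of the ingredients are discussed in \S\ref{subs: earlier}.

\subsection{Notation}
We work over an algebraically closed field $k$ of characteristic $p>2$. We set $W=W(k)$ and $W_2=W/p^2$. A \emph{pair} $(X,D)$ is a smooth connected projective surface with a possibly empty simple normal crossing divisor. It \emph{lifts to $W$} if it is the special fiber of a smooth projective $W$-scheme with a relative simple normal crossing divisor. We identify $X$ with its Frobenius twist by means of the projection. With this convention, the Cartier operator is $p^{-1}$-linear.

\section{Eigenforms and the Cartier operator}

\subsection{Eigenforms}\label{subs: eigenforms}
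Let $(X,D)$ be a pair and let $K=k(X)$.

\subsubsection{Higgs fields and connections}
The \emph{eigenforms} of a rank $r$ Higgs field $\theta$ are the elements $\lambda_1,\dots,\lambda_r$ of $\Omega^1_K\otimes_K\overline K$ such that $\theta(\partial)$ has eigenvalues $\lambda_j(\partial)$ for every derivation $\partial$ of $K$.

For a flat connection $\nabla$ over $K$, the operators $\Psi(\partial)=\nabla(\partial)^p-\nabla(\partial^p)$ are $K$-linear, commute with each other, and depend $p$-linearly on $\partial$ \cite[\S5]{Kat70}. The \emph{eigenforms} of $\nabla$ are the $\lambda_j$ such that $\Psi(\partial)$ has eigenvalues $\lambda_j(\partial)^p$.

In both cases the \emph{Hitchin invariant} is the polynomial $\prod_j(T-\lambda_j)$.

\subsubsection{Models}\label{sssec: models}
Let $\lambda$ be an eigenform of a logarithmic Higgs bundle of rank $r<p$ on $(X,D)$. Its field of definition $K(\lambda)$ has degree at most $r$ over $K$, so it is separable and $\lambda\in\Omega^1_{K(\lambda)}$. By resolution of surface singularities, there is a pair $(Y,\Delta)$ with $k(Y)=K(\lambda)$ and a morphism $\pi:Y\to X$ such that $\pi^{-1}(D)\subset\Delta$. The eigenvalues of an endomorphism of a vector bundle are integral over $\cO_X$. Therefore
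\[
\lambda\in H^0(Y,\pi^*\Omega^1_X(\log D))\subset H^0(Y,\Omega^1_Y(\log\Delta)).
\]

\subsubsection{The Cartier operator}
We use the following standard facts about $\Car$ on closed rational $1$-forms; see \cite[\S7]{Kat72} and \cite[Ch.~0, \S2]{Ill79}.
\begin{enumerate}
\item[(C1)] $\Car$ is additive, satisfies $\Car(f^p\omega)=f\Car\omega$, and commutes with separable field extensions. The forms fixed by $\Car$ are the forms $\dlog f$.
\item[(C2)] The eigenform of the rank one connection $d+\omega$ is $\omega-\Car\omega$.
\item[(C3)] At the generic point of a prime divisor $Z$, and for $n\geq0$, the operator $\Car$ sends closed sections of $\Omega^1(\log Z)(nZ)$ to sections of $\Omega^1(\log Z)(\lfloor n/p\rfloor Z)$. For $n=0$ we have $\Res_Z\Car\omega=(\Res_Z\omega)^{1/p}$.
\end{enumerate}
By (C1), being indefinitely closed is unaffected by a finite separable field extension, by multiplication by a nonzero scalar, or by adding a form $\dlog f$.

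If $V$ is a finite dimensional $\Car$-stable space of closed forms, then
\begin{equation}\label{eq: fitting}
V=V_s\oplus V_n,
\end{equation}
where $V_s$ has a basis of forms fixed by $\Car$, and $\Car$ is nilpotent on $V_n$. In particular, $1-\Car$ is surjective on $V$.

\subsection{The equation \texorpdfstring{$\omega-\Car\omega=t\lambda$}{for the p-curvature}}

\begin{prop}\label{prop: finite}
Let $(Y,\Delta)$ be a pair, and assume that $\lambda\in H^0(Y,\Omega^1_Y(\log\Delta))$ is not indefinitely closed. Then the $\bF_p$-vector space
\[
T(\lambda)=\{t\in k : t\lambda=\omega-\Car\omega\text{ for some closed }\omega\in\Omega^1_{k(Y)}\}
\]
is finite.
\end{prop}

\begin{proof}
If $\lambda$ is closed, then $t\lambda-t^{1/p}\Car\lambda=(1-\Car)(t\lambda)$. Hence $t\in T(\lambda)$ if and only if $t^{1/p}\in T(\Car\lambda)$. We may thus assume that $d\lambda\neq0$.

Let $G$ be the additive group of solutions $(t,\omega)$. Let $(t,\omega)\in G$, and let $Z$ be a prime divisor. By (C3), if $\omega$ had a pole along $Z$ worse than logarithmic, then so would $\omega-\Car\omega$. So $\omega$ is logarithmic along $Z$, and its residue $b_Z$ satisfies
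\[
b_Z-b_Z^{1/p}=t\Res_Z\lambda .
\]
For $Z\not\subset\Delta$ this gives $b_Z\in\bF_p$. We obtain a homomorphism
\[
G\to\Pic(Y\setminus\Delta)/p,\qquad (t,\omega)\mapsto\sum_{Z\not\subset\Delta}b_Z[Z].
\]
The target is finite, since $\Pic^0(Y)$ is a divisible group and $\NS(Y)$ is finitely generated. If $(t,\omega)$ is in the kernel, then after subtracting a form $\dlog f$ we have $\omega\in H^0(Y,\Omega^1_Y(\log\Delta))$, with the same $t$. It remains to show that there are finitely many solutions of this kind.

Let $\omega_1,\dots,\omega_n$ be a basis of the closed forms in $H^0(Y,\Omega_Y^1(\log\Delta))$. As $\lambda$ is not closed, we can extend $\omega_1,\dots,\omega_n,\lambda$ to a basis of the whole space. Write $\omega=\sum a_i^p\omega_i$. The equation becomes
\[
\sum a_i^p\omega_i-\sum a_i\Car\omega_i=t\lambda .
\]
Comparing the coefficients of $\omega_i$, we get $a_i^p=\ell_i(a_1,\dots,a_n)$ with $\ell_i$ linear and independent of $t$. This system has finitely many solutions, and $\omega$ determines $t$.
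\end{proof}

\begin{cor}\label{cor: multiplicity}
Let $\lambda$ be an eigenform of a logarithmic Higgs bundle of rank less than $p$ on a pair $(X,D)$, and assume that $\lambda$ is not indefinitely closed. Then, for all but finitely many $t\in k$, the multiplicity of $t\lambda$ as an eigenform of any flat connection over $k(X)$ is divisible by $p$.
\end{cor}

\begin{proof}
Take $(Y,\Delta)$ as in \S\ref{sssec: models}. Suppose that $t\lambda$ is an eigenform of $\nabla$ with multiplicity $m$ prime to $p$, and extend $\nabla$ to $k(Y)$. Let $\partial_1,\partial_2$ be the coordinate derivations for a separating transcendence basis of $k(X)$. The operators $\Psi(\partial_i)=\nabla(\partial_i)^p$ are horizontal, and so are the scalars $(t\lambda(\partial_i))^p$. Hence the corresponding joint generalized eigenspace is a subconnection of rank $m$. Its determinant has eigenform $mt\lambda$. By (C2), we have $mt\in T(\lambda)$. So $t$ lies in the finite set $T(\lambda)$.
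\end{proof}

\subsection{The criterion}\label{subs: criterion}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Part (2) follows from Corollary \ref{cor: multiplicity}, since all multiplicities are at most $r<p$.

We prove (1). By taking direct sums, it suffices to treat one Galois orbit of eigenforms. Let $\lambda$ be an eigenform, and take $(Y,\Delta)$ as in \S\ref{sssec: models}. By (C3), the forms $\Car^n\lambda$ span a finite dimensional $\Car$-stable space of closed forms. By \eqref{eq: fitting}, there is a closed $\omega$ with $\omega-\Car\omega=t\lambda$. View $(k(Y),d+\omega)$ as a flat connection $\nabla$ over $K$. Its eigenforms are the conjugates of $t\lambda$.

Let $\mathcal V_0\subset k(Y)$ be a coherent $\cO_X$-submodule of full rank. Let $\mathcal V$ be the smallest $\cO_X$-submodule that contains $\mathcal V_0$ and is stable under logarithmic vector fields. Locally, choose a commuting basis $\delta_1,\delta_2$ of logarithmic vector fields, each of the form $\partial/\partial x$ or $x\,\partial/\partial x$. Then $\Psi(\delta_i)$ is a monic polynomial in $\nabla(\delta_i)$, and its characteristic polynomial has coefficients in $\cO_X^p$. So each $\nabla(\delta_i)$ satisfies a monic equation over $\cO_X^p$, and $\mathcal V$ is coherent. Its reflexive hull is locally free, because $X$ is a surface. This is the required logarithmic flat bundle.
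\end{proof}

\section{An eigenform on a supersingular abelian surface}\label{sec: construction}

\subsection{The double cover}

\subsubsection{Setup}
Let $E$ be a supersingular elliptic curve over $k$, and let $\wt E$ be an elliptic curve over $W$ lifting it. Set
\[
Y=E\times E,\qquad \sigma(a,b)=(-a,b),\qquad \pi:Y\to S=Y/\sigma=\bP^1\times E .
\]
The ramification curve is $R=E[2]\times E$, and the branch curve is $B=\pi(R)$. The curve $\wt E$ gives a lifting $\wt Y\to\wt S=\bP^1_W\times\wt E$ of $\pi$. Let $\eta_1,\eta_2$ be nonzero invariant $1$-forms on the two factors of $Y$.

At a point $P\in R$, we use formal coordinates $(z,y)$ on $\wt Y$, pulled back from the two factors. We choose them so that $\sigma^*z=-z$, and so that $\eta_1=dz$ and $\eta_2=dy$ at $P$. Then $(w,y)$, with $w=z^2$, are formal coordinates on $\wt S$.

\begin{defn}
A smooth connected ample curve $C\subset Y$ is \emph{good} if, near each $P\in C\cap R$, it has an equation
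\[
y=\kappa z+O(z^2),\qquad \kappa=\kappa_P(C)\in k^\times .
\]
We call $\kappa_P(C)$ the \emph{slope} of $C$ at $P$.
\end{defn}

If $C$ is good, then $\pi|_C$ is unramified. Near $P$, its image is the smooth branch
\begin{equation}\label{eq: branch}
w=h(y)=\kappa^{-2}y^2+O(y^3).
\end{equation}

\subsubsection{General position}
We say that a vector space of sections of a line bundle is \emph{rich} on an open set $U\subset Y$ if it surjects onto the $1$-jets at any two distinct points of $U$.

\begin{lemma}\label{lemma: bertini}
Let $\Gamma$ be a $\sigma$-invariant divisor with normal crossings on $Y\setminus R$. Let $\Lambda$ be an affine space of sections of a line bundle whose direction is rich on $Y\setminus R$. If $C$ is the zero locus of a general $s\in\Lambda$, then on $Y\setminus R$ the curve $C$ is smooth and $\Gamma+C+\sigma C$ has normal crossings.
\end{lemma}

\begin{proof}
We count conditions on $s$ at a point $x\notin R$, using that $x\neq\sigma x$. It takes three conditions for $C$ to be singular at $x$, and three for $C$ to meet $\sigma C$ non-transversally at $x$. For a smooth point $x$ of $\Gamma$, it takes two conditions for $C$ to be tangent to $\Gamma$ at $x$, and two for $x$ to lie on $C\cap\sigma C$. It takes one condition for $C$ to pass through a node of $\Gamma$. In each case, the number of conditions exceeds the dimension of the set in which $x$ varies.
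\end{proof}

\subsection{Logarithmic forms}\label{subs: forms}
We have $\NS(Y)=\bZ^2\oplus\End(E)$, where $\bZ^2$ is spanned by the two factors. The involution $\sigma$ acts by $1$ on $\bZ^2$ and by $-1$ on $\End(E)$. Since $E$ is supersingular, $\End(E)$ has rank four.

Choose divisors $M_1,\dots,M_4$ whose components in $\End(E)$ form a basis. After adding a large multiple of $0\times E+E\times0$ to each of them, we may assume that:
\begin{enumerate}
\item[(A1)] $2M_i-R$ is ample, and $H^0(Y,\cO(2M_i))$ is rich on $Y$;
\item[(A2)] if $M$ is the sum of any nonempty subset of the $M_i$, then $M+\sigma M-2R$ is ample, and its space of sections is rich on $Y$.
\end{enumerate}
Choose successively general curves $C_i\in|2M_i|$. By Bertini's theorem and Lemma \ref{lemma: bertini}, they are good, the sets $\Sigma_i=C_i\cap R$ are pairwise disjoint, and
\[
\Gamma=\sum_{i=1}^4(C_i+\sigma C_i)
\]
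is a simple normal crossing divisor on $Y$. Since $p$ is odd, the classes of the $C_i-\sigma C_i$ are linearly independent in $\NS(Y)/p$.

We write $(-)^-$ for the $(-1)$-eigenspace of $\sigma$. A form in $H^0(Y,\Omega^1_Y(\log\Gamma))^-$ has a constant residue $c_i$ along $C_i$, and residue $-c_i$ along $\sigma C_i$. We call $c=(c_i)\in k^4$ its \emph{residue vector}.

\begin{lemma}\label{lemma: supersingular}
The residue vectors form a subspace of $k^4$ of dimension at least two. A form in $H^0(Y,\Omega^1_Y(\log\Gamma))^-$ with nonzero residue vector is not indefinitely closed.
\end{lemma}

\begin{proof}
By the residue sequence, the residue vectors are the kernel of a linear map $k^4\to H^1(Y,\Omega^1_Y)^-$. We have
\[
H^1(Y,\Omega^1_Y)=H^1(Y,\cO_Y)\otimes H^0(Y,\Omega^1_Y),
\]
and $\sigma$ has eigenvalues $1$ and $-1$ on each factor. So the target has dimension two.

Suppose that $\lambda$ is indefinitely closed and has nonzero residue vector. Apply \eqref{eq: fitting} to the span $V$ of the $\Car^n\lambda$. By (C3), the forms in $V_n$ have no residues. So $V$ contains a form fixed by $\Car$ with a nonzero residue vector $b$, and $b\in\bF_p^4$. By (C1), this form is $\dlog f$ for some $f\in k(Y)$. Then
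\[
\operatorname{div}(f)\equiv\sum b_i(C_i-\sigma C_i)\pmod p,
\]
which contradicts the independence in $\NS(Y)/p$.
\end{proof}

\subsection{Deformations of good curves}\label{subs: deformations}
Let $C$ be a good curve and let $f=\pi|_C:C\to S$. Let $N=f^*T_S/T_C$ be the normal line bundle. We deform $C$ and $f$ together, keeping the target $\wt S$ fixed. These deformations are not required to factor through $\wt Y$.

Consider a deformation over an Artinian local $W$-algebra $(A,\mathfrak m)$ with residue field $k$. The branch \eqref{eq: branch} at $P\in C\cap R$ becomes $w=\wt h(y)$ with $\wt h\in A[[y]]$. As $p$ is odd, $\wt h$ has a unique critical point in $\mathfrak m$. Let $v_P\in\mathfrak m$ be the critical value. If $\mathfrak m^2=0$, then $v_P=\wt h(0)$. If the deformation factors through $\wt Y$, then $v_P=0$, because $w=z^2$.

\begin{lemma}\label{lemma: deformation}
We have $N\cong\omega_C(R)$. The deformations of $f$ are pro-represented by a power series ring over $W$, with relative tangent space $H^0(C,N)$. The image of
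\[
H^0(C,N)\to k^{C\cap R},\qquad n\mapsto\big(dw(n(P))\big)_P,
\]
is the hyperplane $\sum_P\kappa_P(C)u_P=0$.
\end{lemma}

\begin{proof}
The form $\eta_1\wedge\eta_2$ trivializes $\omega_Y=\pi^*\omega_S(R)$. Contraction with it gives the isomorphism $N\cong\omega_C(R)$. As $f$ is unramified, its cotangent complex is $N^\vee[1]$. Its deformations therefore have no infinitesimal automorphisms, tangent space $H^0(C,N)$, and obstructions in $H^1(C,N)=0$ \cite[III.2.1]{Ill71}.

Near $P$, the form $\eta_1\wedge\eta_2$ equals $dw\wedge dy/(2z)$ times a function with value $1$ at $P$. On $C$ we have $y=\kappa z+O(z^2)$. So the section of $\omega_C(R)$ attached to $n$ has residue $\frac12\kappa_P(C)\,dw(n(P))$ at $P$. The residues of a logarithmic form on a connected curve are subject to one condition only, namely that they add up to zero.
\end{proof}

\subsection{The form \texorpdfstring{$\lambda$}{lambda}}\label{subs: lambda}

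\subsubsection{The choice of residues}
For $i=1,\dots,4$, fix a deformation of $f_i=\pi|_{C_i}$ over $W_2$. Write its critical values as $v_P=p\,u_P$, with $u_P\in k$ for $P\in\Sigma_i$. Set
\[
o_i=\sum_{P\in\Sigma_i}\kappa_P(C_i)\,u_P\in k .
\]
By Lemma \ref{lemma: supersingular}, there is $\lambda_0\in H^0(Y,\Omega^1_Y(\log\Gamma))^-$ whose residue vector $c$ is nonzero and satisfies
\begin{equation}\label{eq: linear condition}
\sum_i c_io_i=0 .
\end{equation}
After scaling $\lambda_0$, we may assume that $c_i^2\neq1$ for all $i$. We discard the curves with $c_i=0$, along which $\lambda_0$ is regular, and number the others $C_1,\dots,C_m$. Set
\[
\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m,\qquad M=M_1+\dots+M_m .
\]

\subsubsection{The correction along $R$}
The subsheaf $\pi^*\Omega^1_S\subset\Omega^1_Y$ consists of the forms whose $\eta_1$-coefficient vanishes on $R$. We now modify $\lambda_0$ so that it has this property.

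The line bundle $\cN=\cO(M+\sigma M)$ is the pullback of the norm of $\cO(M)$ to $S$. In particular, $\sigma$ acts on its sections.

\begin{prop}\label{prop: correction}
There is $s\in H^0(Y,\cN)$, with zero locus $C_0$, such that:
\begin{enumerate}
\item $C_0$ is good, $C_0\cap R=\Sigma$, and $\kappa_P(C_0)=-c_i\,\kappa_P(C_i)$ for $P\in\Sigma_i$;
\item $\sum_{i=0}^m(C_i+\sigma C_i)$ has normal crossings on $Y\setminus R$;
\item the $\eta_1$-coefficient of
\[
\lambda:=\lambda_0+\dlog(s/\sigma^*s)
\]
vanishes on $R$.
\end{enumerate}
The form $\lambda$ is anti-invariant and is not indefinitely closed.
\end{prop}

\begin{proof}
Let $\alpha$ be the restriction to $R$ of the $\eta_1$-coefficient of $\lambda_0$. It is regular away from $\Sigma$. Near $P\in\Sigma_i$, let $y=g(z)$ be the equation of $C_i$. Then
\[
\lambda_0-c_i\dlog\frac{y-g(z)}{y-g(-z)}
\]
is logarithmic without residues, hence regular. It follows that
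\begin{equation}\label{eq: polar}
\alpha=-\frac{2c_i\,\kappa_P(C_i)}{y}+(\text{regular})\quad\text{near }P .
\end{equation}

We have $\cN|_R\cong\cO(2M)|_R\cong\cO_R(\Sigma)$. The subscheme $2R=R\times\Spec k[z]/(z^2)$ maps to $B$ under $\pi$. Therefore, compatibly with $\sigma$,
\[
\cN|_{2R}\cong\cO_R(\Sigma)\otimes k[z]/(z^2).
\]
Let $s_0$ be the canonical section of $\cO_R(\Sigma)$. By \eqref{eq: polar},
\[
\bar s=s_0\cdot(1-\tfrac12\alpha z)
\]
is a regular section of $\cN|_{2R}$. By (A2) and the vanishing theorem on abelian varieties \cite[\S16]{Mum70}, we have $H^1(Y,\cN(-2R))=0$. So $\bar s$ extends to $Y$. Let $s$ be a general extension.

By (A2) and Lemma \ref{lemma: bertini}, the curve $C_0$ is smooth away from $R$, and (2) holds. The curve $C_0$ meets $R$ exactly in $\Sigma$. By \eqref{eq: polar}, the linear part of $s$ at $P\in\Sigma_i$ is a nonzero multiple of $y+c_i\kappa_P(C_i)z$. This proves (1). At the generic points of $R$ we have $s/\sigma^*s=1-\alpha z+O(z^2)$, which proves (3). The last assertion follows from Lemma \ref{lemma: supersingular} and (C1).
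\end{proof}

Let $f_0=\pi|_{C_0}$, and let
\[
D_S=\bigcup_{i=0}^m f_i(C_i)\subset S .
\]
Away from $B$ the map $\pi$ is \'etale, so $D_S$ has only nodes there. At $\pi(P)$, for $P\in\Sigma_i$, it has exactly two branches \eqref{eq: branch}, with leading coefficients $\kappa_P(C_i)^{-2}$ and $\kappa_P(C_0)^{-2}$. These differ because $c_i^2\neq1$. So $\pi(P)$ is an ordinary tacnode of $D_S$.

\section{Lifting the poles}

\subsection{The tangency equations}
Let $\mathfrak M$ be the product over $W$ of the deformation spaces of $f_0,\dots,f_m$. It is the formal spectrum of a power series ring over $W$.

Let $P\in\Sigma_i$. In a deformation, the two branches at $\pi(P)$ are $w=\wt h_i(y)$ and $w=\wt h_0(y)$. The difference $\wt h_i-\wt h_0$ has a unique critical point $y_P$ in the maximal ideal. Let $\tau_P$ be its critical value, which is a function on $\mathfrak M$. We have
\[
\wt h_i-\wt h_0=\tau_P+(y-y_P)^2\cdot(\text{unit}).
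\]
Thus $\tau_P=0$ means that the two branches remain tangent. Over a ring with $\mathfrak m^2=0$, we have $\tau_P=\wt h_i(0)-\wt h_0(0)$. We write $\tau=(\tau_P)_{P\in\Sigma}$.

\begin{lemma}[\bf Lifting modulo $p^2$]\label{lemma: W2}
The equations $\tau=0$ have a solution in $\mathfrak M(W_2)$. At the closed point, the image of the differential of $\tau$ is the hyperplane
\[
H=\Big\{(x_P)\in k^\Sigma:\sum_P\kappa_P(C_0)x_P=0\Big\}.
\]
\end{lemma}

\begin{proof}
For $i\geq1$, take the deformations of $f_i$ fixed in \S\ref{subs: lambda}, with critical values $p\,u_P$.

Every line bundle on $S=\bP^1\times E$ lifts to $\wt S$. So $\cN$ lifts to $\wt Y$, and $s$ lifts as well, since $H^1(Y,\cN)=0$. This gives a deformation of $f_0$ over $W_2$ that factors through $\wt Y$, and whose critical values are therefore zero. By Proposition \ref{prop: correction}(1) and \eqref{eq: linear condition},
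\[
\sum_{P\in\Sigma}\kappa_P(C_0)\,u_P=-\sum_{i=1}^mc_io_i=0 .
\]
By Lemma \ref{lemma: deformation}, we can modify this deformation by an element of $H^0(C_0,N_0)$ so that its critical values become $p\,u_P$. Here and below, $N_i$ is the normal bundle of $f_i$. Now $\tau=0$.

By the same lemma, the differential of $\tau$ maps $H^0(C_0,N_0)$ onto $H$. It maps $H^0(C_i,N_i)$ into $H$ for $i\geq1$, because the slopes of $C_0$ and of $C_i$ are proportional on $\Sigma_i$.
\end{proof}

\subsection{Lifting to the Witt vectors}
Fix $P_0\in\Sigma$. By Lemma \ref{lemma: W2}, the functions $\tau_P$ with $P\neq P_0$ are part of a coordinate system on $\mathfrak M$. Complete them by coordinates $x=(x_1,\dots,x_l)$ that vanish at the solution over $W_2$. The scheme $\tau=0$ is then defined by a single equation $F\in W[[x]]$, and
\begin{equation}\label{eq: F}
F(0)\equiv0\pmod{p^2},\qquad \frac{\partial F}{\partial x_j}(0)\equiv0\pmod p\quad\text{for all }j .
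\end{equation}
Let $Q$ be the Hessian of $F$ at $0$, taken modulo $p$. It is a symmetric bilinear form on the kernel of the differential of $\tau$.

\begin{lemma}\label{lemma: hessian}
The form $Q$ has rank at least two.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq: four}
h^0(C_i,\cO(R))=h^0(Y,\cO(R))=4\qquad(0\leq i\leq m).
\end{equation}
Indeed, $C_i-R$ is ample by (A1) and (A2), so $\cO(R-C_i)$ has no $H^0$ and no $H^1$.

Consider the space $V=H^0(C_0,N_0(-\Sigma))\cong H^0(C_0,\omega_{C_0})$. Let $k[\eps]$ be the ring of dual numbers. An element $n\in V$ defines a $k[\eps]$-point of the scheme $\tau=0$, in which $f_0$ moves and $f_1,\dots,f_m$ stay fixed. At $P\in\Sigma_1$, the branch of $f_0$ becomes $w=h_0(y)+\eps\nu(y)$ with $\nu(0)=0$. The point of tangency moves to
\[
y_P=\eps\,\mu_P(n),\qquad \mu_P(n)=\frac{\nu'(0)}{2\big(\kappa_P(C_1)^{-2}-\kappa_P(C_0)^{-2}\big)} .
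\]
Up to a nonzero scalar in each coordinate, $\mu:V\to k^{\Sigma_1}$ is the restriction of canonical forms on $C_0$ to $\Sigma_1$. By Riemann--Roch and \eqref{eq: four},
\begin{equation}\label{eq: rank mu}
\dim\mu(V)=|\Sigma_1|+1-h^0(C_0,\cO(\Sigma_1))\geq|\Sigma_1|-3 .
\end{equation}

Now suppose that $n$ lies in the kernel of $Q$. Then all the $\partial F/\partial x_j$ vanish at the $k[\eps]$-point $n$. So the Jacobian matrix of $\tau$ at this point has cokernel $k[\eps]$. In other words, there is a surjective linear form $k[\eps]^\Sigma\to k[\eps]$ that kills the image of this matrix. Modulo $\eps$ it defines the hyperplane $H$, so all its coefficients are units.

Let $\Sigma_1^\eps\subset C_1\times\Spec k[\eps]$ be the divisor formed by the points $y_P$, for $P\in\Sigma_1$. The derivative of a critical value under a perturbation is the value of the perturbation at the critical point. So the block of the Jacobian matrix given by the deformations of $f_1$ is the restriction map
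\[
H^0(C_1,N_1)\otimes k[\eps]\to H^0(\Sigma_1^\eps,N_1|_{\Sigma_1^\eps})\cong k[\eps]^{\Sigma_1}.
\]
By the previous paragraph, its cokernel has length at least two. This cokernel is $H^1(\omega_{C_1}\otimes L_\eps)$, where $L_\eps=\cO(\Sigma_1-\Sigma_1^\eps)$.

Let $e\in H^1(C_1,\cO)$ be the class of the first order deformation $L_\eps$ of the trivial bundle. The sequence
\[
0\to\omega_{C_1}\to\omega_{C_1}\otimes L_\eps\to\omega_{C_1}\to0
\]
shows that the length can be two only if cup product with $e$ vanishes on $H^0(C_1,\omega_{C_1})$. By Serre duality, $e=0$. Thus $\mu(n)$ lies in the kernel of the connecting map
\[
k^{\Sigma_1}\cong H^0(\cO_{\Sigma_1}(\Sigma_1))\to H^1(C_1,\cO).
\]
This kernel has dimension $h^0(C_1,\cO(R))-1=3$.

Comparing with \eqref{eq: rank mu}, we see that $V\cap\ker Q$ has codimension at least $|\Sigma_1|-6$ in $V$. Finally, $|\Sigma_1|=2M_1\cdot R\geq8$, since $M_1$ is ample and $R$ has four components.
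\end{proof}

\begin{prop}[\bf Lifting to $W$]\label{prop: W}
Let $X\to S$ be obtained by blowing up each node of $D_S$ once, and each tacnode twice so as to separate its branches. Let $D$ be the reduced total transform of $D_S$. Then $(X,D)$ is a pair that lifts to $W$.
\end{prop}

\begin{proof}
By \eqref{eq: F}, the series $p^{-2}F(px)$ has coefficients in $W$, and they tend to zero. Its reduction modulo $p$ is a polynomial of degree two with Hessian $Q$. By Lemma \ref{lemma: hessian}, the restriction of this polynomial to a suitable plane has the form $ab+\text{const}$ in affine coordinates $(a,b)$. So it has a zero at which its differential does not vanish. By Hensel's lemma, $F$ has a zero in $(pW)^l$. That is, $\tau=0$ has a solution in $\mathfrak M(W)$.

The corresponding formal curves are finite over the completion of $\wt S$. By Grothendieck's existence theorem, they come from unramified morphisms $\wt C_i\to\wt S$, with $\wt C_i$ smooth and projective over $W$.

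At a node of $D_S$, the two lifted branches meet transversally along a section over $W$, and we blow up this section. At a tacnode, the two lifted branches are tangent along the section $y=y_P$, because $\tau_P=0$. We blow up this section. The two strict transforms then meet the exceptional divisor along a common section, which we blow up in turn. We get a smooth projective $W$-scheme with special fiber $X$. The curves $\wt C_i$ and the exceptional curves form a relative simple normal crossing divisor on it, with special fiber $D$.
\end{proof}

\subsection{The logarithmic counterexample}
We record the construction of the Higgs bundle separately, as it is used twice.

\begin{lemma}\label{lemma: higgs}
Let $(X,D)$ be a pair that lifts to $W$. Let $\lambda$ be a $1$-form over a finite separable extension of $k(X)$. Assume that $\lambda$ is not indefinitely closed and that
\[
\lambda^2\in H^0(X,\Sym^2\Omega^1_X(\log D)).
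\]
Then there is a rank two logarithmic Higgs bundle on $(X,D)$ with eigenforms $\pm\lambda$ that satisfies (2) and (3) of Theorem \ref{thm: main}.
\end{lemma}

\begin{proof}
Let $K=k(X)$, and let $\rho:\widehat X\to X$ be the normalization in $K(\lambda)$, which has degree at most two over $K$. As $\widehat X$ is a normal surface, $\rho$ is finite and flat. The coefficients of $\lambda$ in a local basis of $\Omega^1_X(\log D)$ have regular squares. So $\lambda$ is a section of $\rho^*\Omega^1_X(\log D)$.

All global logarithmic $1$-forms on $(X,D)$ are closed \cite[Cor.~2.4, \S4.2]{DI87}. By (C3), they are all indefinitely closed. Therefore $K(\lambda)\neq K$.

Let $\cE=\rho_*\cO_{\widehat X}$, and let $\theta$ be multiplication by $\lambda$. A $\theta$-invariant subsheaf of rank one would give an eigenform defined over $K$. So there is none, and $(\cE,\theta)$ is stable. Property (3) is Corollary \ref{cor: multiplicity}.
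\end{proof}

\begin{thm}[\bf Failure of the Log-$p$-NAHT]\label{thm: log}
Theorem \ref{thm: main} holds for the pair $(X,D)$ of Proposition \ref{prop: W} and the form $\lambda$ of Proposition \ref{prop: correction}.
\end{thm}

\begin{proof}
Since $\lambda$ is anti-invariant, $\lambda^2$ is a rational section of $\Sym^2\Omega^1_X(\log D)$. By Lemma \ref{lemma: higgs}, it suffices to show that it is regular along every prime divisor $Z\subset X$. Let $Z'$ be a prime divisor above $Z$ on the normalization of $X$ in $k(Y)$.

Suppose that $Z\subset D$. The form $\lambda_0$ is logarithmic on the pair $(Y,\Gamma)$, so it has at most a logarithmic pole along any divisorial valuation of $k(Y)$. The same holds for $\dlog(s/\sigma^*s)$, hence for $\lambda$. The cover has degree two, so it is tame, and $\Omega^1(\log Z)$ pulls back to $\Omega^1(\log Z')$. This gives the claim along $Z$.

Suppose that $Z\not\subset D$. Then $Z$ is not exceptional over $S$, and $\lambda$ is regular along $Z'$. If $Z$ does not lie over $B$, then $\pi$ is \'etale at the generic point of $Z'$. If it does, then $\lambda$ lies in $\pi^*\Omega^1_S$ at that point by Proposition \ref{prop: correction}(3).
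\end{proof}

\section{The case with no poles}

\subsection{Removing the poles}
In characteristic $p$ we have $\dlog(uz^p)=\dlog u$. So logarithmic forms become regular on a cover on which each component of the boundary becomes divisible by $p$. We need such a cover that is both separable and liftable.

\begin{lemma}\label{lemma: cover}
Let $(X,D)$ be a pair that lifts to $W$. There are a smooth connected projective surface $X_1$ that lifts to $W$ and a dominant, generically \'etale morphism $g:X_1\to X$, such that $g^*D_j$ is $p$ times a divisor for each component $D_j$ of $D$.
\end{lemma}

\begin{proof}
Let $(\cX,\sum_{j=1}^e\cD_j)$ be a lifting. It defines a smooth morphism $\cX\to[\mathbb A^1/\mathbb G_m]^e$. Let $\mathfrak X\to\cX$ be the base change of the $p$-th power map of $[\mathbb A^1/\mathbb G_m]^e$, that is, the stack of $p$-th roots of the $\cD_j$. It is smooth over $W$, it is tame in the sense of \cite{AOV08}, and it is isomorphic to $\cX$ away from the $\cD_j$. It carries line bundles $L_j$ with sections whose $p$-th powers define the $\cD_j$. Consider the projective bundle
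\[
\mathfrak P=\bP\big((\cO\oplus L_1\oplus\dots\oplus L_e)^{\oplus3}\big)\to\mathfrak X,
\]
and let $d$ be its relative dimension.

Let $\mathcal P$ be the coarse space of $\mathfrak P$. Locally over $\cX$, it is the Proj of a ring of invariants under $\mu_p^e$, and $\cO(p)$ descends to a relatively ample line bundle on it. So $\mathcal P$ is projective over $W$, and its special fiber $\mathcal P_k$ is irreducible of dimension $d+2$.

Let $\mathcal U\subset\mathfrak P$ be the open locus where each of the $e+1$ triples of homogeneous coordinates is nonzero. The stabilizers are trivial there. So $\mathcal U$ is an open subscheme of $\mathcal P$, smooth over $W$. The complement of $\mathcal U_k$ in $\mathcal P_k$ has dimension $d-1$.

Embed $\mathcal P$ in a projective space over $W$, and let $X_1$ be the intersection of $\mathcal P_k$ with $d$ general hypersurfaces. It lies in $\mathcal U_k$, and it is a smooth connected surface by Bertini's theorem. It meets a fixed fiber $\bP^d$ over a point of $X\setminus D$ transversally. So $g:X_1\to X$ is dominant and generically \'etale. As $g$ factors through $\mathfrak X$, each $g^*D_j$ is $p$ times a divisor.

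Finally, lift the equations of the hypersurfaces to $W$. They cut out a closed subscheme of $\mathcal P$ with special fiber $X_1$. By the Jacobian criterion on $\mathcal U$, it is smooth over $W$.
\end{proof}

\begin{thm}[\bf Failure of the $p$-NAHT]\label{thm: compact}
Theorem \ref{thm: main} holds with $D=\emptyset$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lemma: cover} to the pair $(X,D)$ of Theorem \ref{thm: log}. A local equation of $D_j$ pulls back to $uz^p$ with $u$ a unit. So $g^*\Omega^1_X(\log D)$ maps into $\Omega^1_{X_1}$, and $\lambda^2$ pulls back to a section of $\Sym^2\Omega^1_{X_1}$. A compositum of $k(X_1)$ and $k(Y)$ is separable over both fields. So $\lambda$ is not indefinitely closed there. Now apply Lemma \ref{lemma: higgs} to $(X_1,\emptyset)$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Consequences}\label{subs: consequences}
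Let $\sM_{Dol}$ and $\sM_{dR}$ be the stacks of rank $r$ logarithmic Higgs bundles and logarithmic flat bundles on $(X,D)$. We view them over the Hitchin base $A=\bigoplus_{i=1}^r H^0(X,\Sym^i\Omega^1_X(\log D))$.

\begin{cor}[\bf No twisted form]\label{cor: moduli}
Let $(X,D)$ be as in Theorem \ref{thm: main} and let $r\geq2$. For any surjective morphism $A'\to A$ of finite type, there is no $A$-morphism $\sM_{Dol}\times_AA'\to\sM_{dR}$. For $r=2$, the same holds for the stable locus of $\sM_{Dol}$.
\end{cor}

\begin{proof}
For $t\neq0$, the Higgs bundle $(\cE,t\theta)\oplus(\cO_X,0)^{\oplus(r-2)}$ has $t\lambda$ as an eigenform of multiplicity one. For general $t$, the fiber of $\sM_{dR}$ over its Hitchin invariant is therefore empty.
\end{proof}

\begin{cor}[\bf Non-splitting on a double cover]
Let $X$ be the surface of Theorem \ref{thm: compact}. For all but finitely many $t$, the Azumaya algebra of crystalline differential operators does not split at the generic point of the degree two spectral cover of $(\cE,t\theta)$.
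\end{cor}

\begin{proof}
A splitting module would have dimension $p^2$ over the function field of the spectral cover, hence dimension $2p^2$ over $k(X)^p$. It would thus be a rank two flat connection over $k(X)$ with eigenforms $\pm t\lambda$.
\end{proof}

\begin{cor}[\bf Domination]
Let $Z$ be a smooth connected projective surface that lifts to $W$. There is a dominant, generically \'etale morphism $Z_1\to Z$ such that Theorem \ref{thm: main} holds for $(Z_1,\emptyset)$.
\end{cor}

\begin{proof}
Let $X_1$ be as in the proof of Theorem \ref{thm: compact}. Embed a lifting of $Z\times X_1$ in a projective space over $W$, and let $Z_1\subset Z\times X_1$ be the intersection of two general hypersurfaces. As in Lemma \ref{lemma: cover}, it is smooth and connected, it lifts to $W$, and it is generically \'etale over both factors. Pull back $\lambda^2$ from $X_1$ and apply Lemma \ref{lemma: higgs}.
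\end{proof}

\subsection{Relation to earlier works}\label{subs: earlier}

\subsubsection{Relation to \cite{CZ15} and \cite{dCZ25}}
On a curve every $1$-form is closed, so the obstruction in Theorem \ref{thm: criterion} is absent. In \cite{dCZ25}, the logarithmic poles force one to pass to a cover of the Hitchin base. Corollary \ref{cor: moduli} shows that on a surface no cover is enough.

\subsubsection{Relation to \cite{OV07}}
Over $k[t]/(t^p)$, the Higgs field $t\theta$ of Theorem \ref{thm: compact} is nilpotent of level less than $p$, so it has a flat partner by \cite[Thm.~2.8]{OV07}. Thus the family $(\cE,t\theta)$ has a de Rham counterpart modulo $t^p$, although it has one at only finitely many points $t\in k$.

\subsubsection{One-forms and Brauer classes}
The description of the splittings of the Azumaya algebra by the operator $1-\Car$ is classical; see \cite[\S4.2]{OV07} and \cite[\S2]{KT16}. Its relation to global $1$-forms is the subject of Zhang's note \cite{Zha26}, and Brauer classes of $1$-forms on supersingular surfaces are studied in \cite{Val24}. We claim no novelty for the principle that a non-closed form is an obstruction. Proposition \ref{prop: finite} is the logarithmic and birational form of it that we need. What is new here is that a form which is not indefinitely closed can be an eigenform, in rank two, on a surface that lifts to $W$.

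\subsubsection{The other ingredients}
Bragg \cite{Bra25} showed that the excess of algebraic classes on a supersingular K3 surface produces non-closed logarithmic $1$-forms. Lemma \ref{lemma: supersingular} is the same phenomenon on $E\times E$. The proof of Lemma \ref{lemma: cover} adapts the construction of Kresch and Vistoli \cite{KV04} to a root stack with infinitesimal stabilizers over $W$.

\begin{thebibliography}{BMR08}

\bibitem[AOV08]{AOV08} D.~Abramovich, M.~Olsson, and A.~Vistoli. Tame stacks in positive characteristic. \emph{Ann. Inst. Fourier}, 58:1057--1091, 2008.

\bibitem[BB07]{BB07} R.~Bezrukavnikov and A.~Braverman. Geometric Langlands correspondence for $\mathcal D$-modules in prime characteristic: the $GL(n)$ case. \emph{Pure Appl. Math. Q.}, 3:153--179, 2007.

\bibitem[Bha26]{Bha26} B.~Bhatt. Non-abelian $p$-adic Hodge theory and stacks. arXiv:2611.13877, 2026.

\bibitem[BMR08]{BMR08} R.~Bezrukavnikov, I.~Mirkovi\'c, and D.~Rumynin. Localization of modules for a semisimple Lie algebra in prime characteristic. \emph{Ann. of Math.}, 167:945--991, 2008.

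\bibitem[Bra25]{Bra25} D.~Bragg. On the logarithmic Hodge--de Rham spectral sequence for curves on K3 surfaces. arXiv:2505.12139, 2025.

\bibitem[CZ15]{CZ15} T.-H.~Chen and X.~Zhu. Non-abelian Hodge theory for algebraic curves in characteristic $p$. \emph{Geom. Funct. Anal.}, 25:1706--1733, 2015.

\bibitem[dCZ25]{dCZ25} M.~A.~de~Cataldo and S.~Zhang. Logarithmic Non-Abelian Hodge Theory for curves in prime characteristic. arXiv:2501.09850, 2025.

\bibitem[DI87]{DI87} P.~Deligne and L.~Illusie. Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham. \emph{Invent. Math.}, 89:247--270, 1987.

\bibitem[Gro16]{Gro16} M.~Groechenig. Moduli of flat connections in positive characteristic. \emph{Math. Res. Lett.}, 23:989--1047, 2016.

\bibitem[Hao19]{Hao19} Y.~Hao. A Simpson correspondence for abelian varieties in characteristic $p>0$. arXiv:1910.12405, 2019.

\bibitem[Heu25]{Heu25} B.~Heuer. A $p$-adic Simpson correspondence for smooth proper rigid varieties. \emph{Invent. Math.}, 2025.

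\bibitem[Ill71]{Ill71} L.~Illusie. \emph{Complexe cotangent et d\'eformations I}. Lecture Notes in Math. 239. Springer, 1971.

\bibitem[Ill79]{Ill79} L.~Illusie. Complexe de de Rham--Witt et cohomologie cristalline. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 12:501--661, 1979.

\bibitem[Kat70]{Kat70} N.~M.~Katz. Nilpotent connections and the monodromy theorem: applications of a result of Turrittin. \emph{Publ. Math. IH\'ES}, 39:175--232, 1970.

\bibitem[Kat72]{Kat72} N.~M.~Katz. Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration). \emph{Invent. Math.}, 18:1--118, 1972.

\bibitem[KT16]{KT16} D.~Kubrak and R.~Travkin. Resolutions with conical slices and descent for the Brauer group classes of certain central reductions of differential operators in characteristic $p$. arXiv:1611.08340, 2016.

\bibitem[KV04]{KV04} A.~Kresch and A.~Vistoli. On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map. \emph{Bull. London Math. Soc.}, 36:188--192, 2004.

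\bibitem[Mum61]{Mum61} D.~Mumford. Pathologies of modular algebraic surfaces. \emph{Amer. J. Math.}, 83:339--342, 1961.

\bibitem[Mum70]{Mum70} D.~Mumford. \emph{Abelian Varieties}. Oxford University Press, 1970.

\bibitem[OV07]{OV07} A.~Ogus and V.~Vologodsky. Nonabelian Hodge theory in characteristic $p$. \emph{Publ. Math. IH\'ES}, 106:1--138, 2007.

\bibitem[Sch08]{Sch08} D.~Schepler. Logarithmic nonabelian Hodge theory in characteristic $p$. arXiv:0802.1977, 2008.

\bibitem[She26]{She26} S.~Shen. Non-abelian Hodge correspondence for semistable parabolic connections on curves in positive characteristic. arXiv:2611.18317, 2026.

\bibitem[Val24]{Val24} D.~Valloni. Differential forms and Brauer classes in positive characteristic. arXiv:2412.01785, 2024.

\bibitem[Zha26]{Zha26} S.~Zhang. A note on Azumaya algebras and one-forms. arXiv:2605.30279, 2026.

\end{thebibliography}

\end{document}
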